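\documentclass[12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\abs[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\Ubf}{\mathbf{U}}
\newcommand{\Vbf}{\mathbf{V}}
\newcommand{\Wbf}{\mathbf{W}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\Ybf}{\mathbf{Y}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal quantum Kolmogorov--Arnold approximation}
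\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ copies of a qubit for each coordinate of a point $x\in[0,1]^d$, we wish to prepare a qubit encoding $f(x)$ and to hand the copies back.
Dzhenzher recently did this with $2d+1$ commuting Kolmogorov--Arnold factors; for smooth targets, the squared error of that construction has order $1/n$.
We show that four non-commuting factors, built from universal inner observables and one continuous outer function, reduce it to $\abs{\nabla\theta}^4/(8n^2)+o(n^{-2})$, where $\theta$ is the output angle as a function of the input angles.
No quantum channel does better, even in the constant.
For H\"older smoothness $\beta>0$, we prove that the best worst-case error has order $(n\log n)^{-\beta}+n^{-2}$.
We also show that the order $n^{-2}$ can be reached while the measurement probability remains exactly the Bernstein polynomial.
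\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Hilbert's 13th problem concerns the reduction of functions of many variables to functions of fewer variables.
For continuous functions, it was settled by Kolmogorov and Arnold \cite{Kolmogorov,Arnold}.
In a modern form, their theorem says that \emph{there are constants $\lambda_p$ and continuous ``inner'' functions $\varphi_q$ with which every continuous ``target'' $f\colon[0,1]^d\to\R$ can be written as}
\begin{equation}\label{eq:ka}
    f(x)=\sum_{q=0}^{2d}g\Bigl(\sum_{p=1}^d\lambda_p\varphi_q(x_p)\Bigr)
\end{equation}
\emph{for some continuous ``outer'' function $g$.}
This formula has inspired both classical \cite{KAN} and quantum \cite{QKAN} network architectures.

On the quantum side, there is a related question: which functions of $x$ can be produced from copies of the states $\sqrt{x_p}\ket0+\sqrt{1-x_p}\ket1$?
It is studied in the theory of quantum Bernoulli factories \cite{DJR,JZS}, and it is an instance of coherent quantum inference \cite{LTHC}.
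Dzhenzher \cite{Dzhenzher} joined the two subjects.
His unitary operator has the structure of \eqref{eq:ka}, returns the input copies almost unchanged, and appends a qubit close to the one encoding $f(x)$.
Measuring that qubit gives the Bernstein polynomial of $f$.

Two special cases suggest that more accuracy is possible.
If only the measurement probability matters, then polynomials with non-negative Bernstein coefficients approximate positive functions of smoothness $\beta$ at the rate $n^{-\beta/2}$ \cite{Lorentz,HNP}.
If the desired output is one more copy of the input, then the task is $n\to n+1$ cloning.
For qubits on a great circle, the optimal cloner is known \cite{DM}, and its infidelity has order $n^{-2}$ \cite{HLVG}.
However, the first line of work does not control the quantum state, and the second relies on a covariance that a general target lacks.

In this paper, we find the optimal accuracy for general targets, and we attain it in the Kolmogorov--Arnold form.
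For smooth targets, the squared error falls from order $1/n$ to order $1/n^2$, with a sharp constant.
For rougher targets, we find the exact order of the worst-case error.
On every H\"older class, it is smaller than anything that unitaries of the form used in \cite{Dzhenzher} can achieve.

The construction uses several known tools: the discrete phase operator \cite{PB}, one-axis twisting \cite{KU}, the Gaussian approximation of many qubits \cite{GK}, and the Cantor-set form of the superposition theorem \cite{SH}.
The idea of cancelling the disturbance caused by a measurement goes back at least to \cite{Wiseman}.
The new step is to apply one outer function to differently twisted phase operators, with weights that extrapolate to an imaginary twisting time.

Section~\ref{s:main} recalls the earlier theorem and states our results.
Sections~\ref{s:proof} and~\ref{s:other} contain the proofs.
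Section~\ref{s:discuss} compares the estimates, and Section~\ref{s:conclusion} lists open questions.

\section{Background and the main result}\label{s:main}

We use the model of \cite{Dzhenzher}.
For $u\in[0,1]$ and $x\in[0,1]^d$, put
\[
    \ket u:=\sqrt{1-u}\ket0+\sqrt u\ket1,\qquad
    \Psi=\Psi_n(x):=\bigotimes_{p=1}^d\ket{1-x_p}^{\otimes n}.
\]
Thus the input consists of $d$ blocks of $n$ qubits.
Given $f\colon[0,1]^d\to[0,1]$ and a unitary $\Ubf_n$ on the input and one ancilla qubit, define
\[
    p_n(x):=\norm{(\Ibf\otimes\bra1)\Ubf_n(\Psi\otimes\ket0)}^2,\qquad
    d_n(x):=\norm{\Ubf_n(\Psi\otimes\ket0)-\Psi\otimes\ket{f(x)}}^2.
\]
We write $\Xbf=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\Ybf=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$.
Let $\Fbf=(\Fbf_1,\ldots,\Fbf_d)$, where $\Fbf_p$ is the fraction of zeros in the $p$-th block.
Then $B_nf(x):=\langle\Psi,f(\Fbf)\Psi\rangle$ is the Bernstein polynomial of $f$.
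For continuous targets, the result that we improve reads as follows.

\begin{theorem}[Dzhenzher \cite{Dzhenzher}; 2026]\label{t:old}
Let $d>1$. There are universal Hermitian operators $\Hbf'_0,\ldots,\Hbf'_{2d}$, bounded uniformly in $n$, with the following property.
Every continuous $f$ has a continuous outer function $g$, independent of $n$, for which
\[
    \Ubf_n^B:=\prod_{q=0}^{2d}\exp\bigl(-ig(\Hbf'_q)\otimes\Ybf\bigr)=\exp\bigl(-i\arcsin\sqrt{f(\Fbf)}\otimes\Ybf\bigr).
\]
For this unitary, $p_n=B_nf$, and $d_n\to0$ uniformly.
\end{theorem}

Smoothness is best measured in angles. Put $K:=[0,\pi/2]^d$, and for $t\in K$ let
\[
    x_p=\cos^2t_p,\qquad \theta(t):=\arcsin\sqrt{f(x)},\qquad
    \psi(\tau):=e^{-i\tau\Ybf}\ket0=\cos\tau\ket0+\sin\tau\ket1.
\]
Then $\Psi=\bigotimes_p\psi(t_p)^{\otimes n}$ and $\ket{f(x)}=\psi(\theta(t))$.
We freely regard functions of $x$ as functions of $t$.

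For $\beta=r+\sigma$ with an integer $r\ge0$ and $0<\sigma\le1$, let $\Hol^\beta$ consist of the $C^r$ functions whose derivatives of order $r$ are $\sigma$-H\"older.
The norm is the largest of these H\"older constants and of the sup norms of the derivatives of orders $0,\ldots,r$.
If $0<f<1$ and $f$ belongs to $\Hol^\beta$ or to $C^2$, then so does $\theta$. In the latter case,
\[
    \abs{\nabla\theta(t)}^2=\frac{\sum_{p=1}^dx_p(1-x_p)\,(\partial_pf(x))^2}{f(x)(1-f(x))}.
\]

We can now state the main theorem.

\begin{theorem}\label{t:main}
Let $d\ge1$. For each $n$, there are universal Hermitian operators $\Hbf_{-1},\Hbf_1,\Hbf_3$ with spectra in $[0,1]$, each a sum of $d$ single-block operators, with the following property.
Every continuous $f\colon[0,1]^d\to[0,1]$ has a continuous outer function $g\colon\R\to\R$, independent of $n$, such that
\begin{equation}\label{eq:U}
    \Ubf_n:=e^{-\frac{3i}2g(\Hbf_1)\otimes\Ybf}\;e^{\frac i2g(\Hbf_3)\otimes\Ybf}\;
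    e^{\frac{i\sqrt3}2g(\Hbf_1)\otimes\Xbf}\;e^{-\frac{i\sqrt3}2g(\Hbf_{-1})\otimes\Xbf}
\end{equation}
satisfies the estimates below uniformly in $x\in[0,1]^d$.
\begin{enumerate}[label=(\roman*)]
\item We have $d_n\to0$. If $\theta\in\Hol^\beta$ with $0<\beta\le3$, then
\[
    d_n(x)=O(n^{-\min(\beta,2)}),\qquad p_n(x)=f(x)+O(n^{-\beta/2}),
\]
with constants depending only on $d$, $\beta$ and a bound for $\norm\theta_{\Hol^\beta}$.
\item If $\theta\in C^2(K)$, then
\[
    d_n(x)=\frac{\abs{\nabla\theta(t)}^4}{8n^2}+o(n^{-2}),\qquad p_n(x)=f(x)+o(n^{-1}).
\]
\end{enumerate}
\end{theorem}

To express optimality, we allow an arbitrary channel $\mathcal E_n$ from $dn$ to $dn+1$ qubits, which may depend on $f$. Its infidelity is
\[
    \delta_n(x):=1-\langle\Phi,\mathcal E_n(\Psi\Psi^*)\Phi\rangle,\qquad \Phi:=\Psi\otimes\ket{f(x)}.
\]
For a unitary, $\delta_n\le d_n$, because $1-\abs z^2\le2-2\re z$.
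So lower bounds for $\delta_n$ also apply to $d_n$.

\begin{theorem}\label{t:lower}
\begin{enumerate}[label=(\roman*)]
\item Let $\theta$ be differentiable at an interior point $t^*$ of $K$. For any channels $\mathcal E_n$ and any neighbourhood $V\subset K$ of $t^*$,
\[
    \liminf_{n\to\infty}\,n^2\sup_{V}\delta_n\ge\frac{\abs{\nabla\theta(t^*)}^4}8.
\]
\item Let $\omega$ be the modulus of continuity of $\theta$. If $\Ubf_n$ commutes with $\Ibf\otimes\Ybf$, as $\Ubf_n^B$ does, then
\[
    \sup_Kd_n\ge\frac{\omega(n^{-1/2})^2}{4\pi^2}.
\]
For non-constant $f$, this is at least $c_f/n$ with $c_f>0$.
\end{enumerate}
\end{theorem}

Thus, for $\theta\in C^2$, the unitary \eqref{eq:U} has the best possible coefficient of $n^{-2}$ on all open subsets of the cube at once.
For smoothness below two, a longer product gains a logarithm over Theorem~\ref{t:main}(i), and nothing further can be gained.

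\begin{theorem}\label{t:minimax}
Let $\beta>0$ and $L\ge1$, and put $r_n:=(n\log n)^{-\beta}+n^{-2}$.
There are $c,C>0$, depending only on $d,\beta,L$, such that the following holds for all large $n$.
\begin{enumerate}[label=(\roman*)]
\item For every $f$ with $\norm\theta_{\Hol^\beta}\le L$, some unitary has $\sup d_n\le Cr_n$.
It is a product of $O(\log n)$ factors $\exp(-ig(\Hbf)\otimes\Pbf)$, where the Hermitian operators $\Hbf,\Pbf$ do not depend on $f$, and $g$ is one continuous function independent of $n$.
\item For some $f$ with $\norm\theta_{\Hol^\beta}\le L$, possibly depending on $n$, every channel has $\sup\delta_n\ge cr_n$.
\end{enumerate}
\end{theorem}

The unitary \eqref{eq:U} does not satisfy the identity $p_n=B_nf$ in general.
If this identity is wanted, it can be kept together with the faster rate.

\begin{theorem}\label{t:bern}
Let $d>1$, $f\in C^2([0,1]^d)$ and $0<f<1$.
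One can follow $\Ubf_n^B$ by four factors $\exp\bigl(\pm\frac i2g(\Hbf)\otimes\ket b\!\bra b\bigr)$, $b\in\{0,1\}$, so that
\[
    p_n=B_nf\qquad\text{and}\qquad\sup d_n=O(n^{-2}).
\]
The operators $\Hbf$ are universal, and one continuous $g$, independent of $n$, serves all $2d+5$ factors.
\end{theorem}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

For vectors, $O(\cdot)$ refers to the norm, and $O(n^{-\infty})$ means $O(n^{-k})$ for every $k$.
All estimates are uniform in $t\in K$.

\subsection{The inner observables and the outer function}\label{ss:inner}

The vectors $\ket\pm:=(\ket0\mp i\ket1)/\sqrt2$ satisfy $\Ybf\ket\pm=\mp\ket\pm$ and $\psi(\tau)=(e^{i\tau}\ket++e^{-i\tau}\ket-)/\sqrt2$.
On one block, let $\Mbf$ be the sum of the $n$ one-qubit operators $-\Ybf$.
For $m\in\Lambda:=\{-n,-n+2,\ldots,n\}$, let $D_m$ be the normalised sum of all products of $\frac{n+m}2$ vectors $\ket+$ and $\frac{n-m}2$ vectors $\ket-$. Then
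\[
    \Mbf D_m=mD_m,\qquad
    \psi(\tau)^{\otimes n}=\sum_{m\in\Lambda}\sqrt{b_m}\,e^{im\tau}D_m,\qquad b_m:=2^{-n}\binom n{(n+m)/2}.
\]
The vectors
\[
    \chi_s:=\frac1{\sqrt{n+1}}\sum_{m\in\Lambda}e^{ims}D_m,\qquad
    s\in\Sigma:=\Bigl\{-\frac\pi4+\frac{\pi j}{n+1}:j=0,\ldots,n\Bigr\},
\]
form an orthonormal basis of the symmetric subspace.
Define the phase operator by $\Sbf\chi_s=s\chi_s$, and let it vanish on the orthogonal complement of that subspace.

A subscript $p$ marks an operator on the $p$-th block.
For $m\in\Lambda^d$ and $s\in\Sigma^d$, the symbols $D_m$ and $\chi_s$ denote tensor products.
For $c\in\R$, put
\[
    \Sbf_p(c):=e^{ic\Mbf_p^2/(4n)}\,\Sbf_p\,e^{-ic\Mbf_p^2/(4n)},\qquad \Sbf(c):=(\Sbf_1(c),\ldots,\Sbf_d(c)).
\]
For a fixed $c$, these $d$ operators commute, and their joint spectrum lies in $[-\pi/4,3\pi/4)^d$. Let $K'$ be the closure of this cube.

We now use the digit-interleaving representation; see \cite{SH}.
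For $u\in[-\pi/4,3\pi/4)$, write $u/\pi+1/4=\sum_{j\ge1}\epsilon_j(u)2^{-j}$ in binary, without a tail of ones. Put
\[
    \varphi(u):=\sum_{j\ge1}2\epsilon_j(u)3^{-d(j-1)},\qquad
    \Hbf(c):=\sum_{p=1}^d3^{-p}\varphi(\Sbf_p(c)),\qquad \Hbf_q:=\Hbf(q/\sqrt3).
\]
The number $\sum_p3^{-p}\varphi(s_p)$ has the ternary digit $2\epsilon_j(s_p)$ in position $d(j-1)+p$.
So it lies in the Cantor set, and $s$ is recovered from it by a continuous map from the Cantor set to $K'$.
Given a continuous $\phi\colon K'\to\R$, compose it with this map and extend the result continuously to $\R$.
We obtain a function $g$ such that
\begin{equation}\label{eq:outer}
    g(\Hbf(c))=\phi(\Sbf(c))\qquad\text{for all $c$ and $n$.}
\end{equation}

To take $\phi=\theta$, we extend $\theta$ to $K'$, one coordinate at a time.
At the endpoint $0$, we use the reflection $\theta(-u):=6\theta(u)-32\theta(u/2)+27\theta(u/3)$, which matches the derivatives of orders $0,1,2$ (see \cite{Hestenes}); at $\pi/2$, we use its mirror image.
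We then multiply by a fixed smooth function equal to $1$ on $K$ and supported in the interior of $K'$, and continue $\pi$-periodically in each variable.
This extension, still denoted by $\theta$, preserves continuity and the class $C^2$, and it is bounded on $\Hol^\beta$ for $\beta\le3$.

By \eqref{eq:outer}, the unitary \eqref{eq:U} equals $\Ubf[\theta]$, where
\[
    \Ubf[\phi]:=\prod_{j=1}^4\exp\bigl(-iw_j\phi(\Sbf(c_j))\otimes\Pbf_j\bigr),
\]
the factor $j=1$ stands on the left, and
\[
    (c_j)=\tfrac1{\sqrt3}(1,3,1,-1),\qquad
    (w_j)=\bigl(\tfrac32,-\tfrac12,-\tfrac{\sqrt3}2,\tfrac{\sqrt3}2\bigr),\qquad
    (\Pbf_j)=(\Ybf,\Ybf,\Xbf,\Xbf).
\]

\subsection{A Gaussian description of the input}

For a Schwartz function $h$ on $\R^d$, put
\[
    Rh:=\Bigl(\frac2{\sqrt n}\Bigr)^{d/2}\sum_{m\in\Lambda^d}h\Bigl(\frac m{\sqrt n}\Bigr)e^{im\cdot t}D_m.
\]
Also put
\[
    \gamma(y):=(2\pi)^{-d/4}e^{-\abs y^2/4},\qquad q_{c,p}:=-i\frac\partial{\partial y_p}-\frac c2y_p,\qquad q_c:=(q_{c,1},\ldots,q_{c,d}).
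\]

\begin{lemma}\label{l:gauss}
For a fixed Schwartz function $h$ and a fixed $c\in\R$:
\begin{enumerate}[label=(\alph*)]
\item $\norm{Rh}\to\norm h_{L^2}$;
\item $\sqrt n\,(\Sbf_p(c)-t_p)Rh=R(q_{c,p}h)+O(n^{-\infty})$;
\item $\Psi=R\gamma+n^{-1}R\gamma_1+O(n^{-2})$, where $\gamma_1$ is $\gamma$ times a fixed polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $\norm{Rh}^2$ is a Riemann sum for $\abs h^2$ with mesh $2/\sqrt n$.

(b) First let $c=0$, and write $\hat h(\xi)=\int h(y)e^{-iy\cdot\xi}\,dy$.
Extending the sum for $\langle\chi_s,Rh\rangle$ from $\Lambda^d$ to $(n+2\Z)^d$ changes it by $O(n^{-\infty})$.
Poisson summation then gives
\[
    \langle\chi_s,Rh\rangle=\Bigl(\frac{\sqrt n}{2(n+1)}\Bigr)^{d/2}\sum_{l\in\Z^d}(-1)^{n(l_1+\cdots+l_d)}\,\hat h\bigl(\sqrt n(s-t+\pi l)\bigr)+O(n^{-\infty}).
\]
Since $\abs{s_p-t_p}\le3\pi/4$ for all $p$, the terms with $l\ne0$ contribute $O(n^{-\infty})$.
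The Fourier transform of $q_{0,p}h$ is $\xi_p\hat h(\xi)$.
So the two sides of (b) have the same coefficients in the basis $\chi_s$ up to $O(n^{-\infty})$, and there are only $(n+1)^d$ coefficients.
The case of general $c$ follows from the exact identities
\[
    e^{ic\Mbf_p^2/(4n)}Rh=R(e^{icy_p^2/4}h),\qquad e^{icy_p^2/4}\,q_{0,p}\,e^{-icy_p^2/4}=q_{c,p}.
\]

(c) Let $d=1$ and $y=m/\sqrt n$. For $\abs y\le n^{1/4}$, Stirling's formula gives
\[
    \sqrt{b_m}=\Bigl(\frac2{\sqrt n}\Bigr)^{1/2}\gamma(y)\Bigl(1-\frac{y^4-6y^2+3}{24n}+O\Bigl(\frac{1+y^8}{n^2}\Bigr)\Bigr).
\]
The range $\abs y>n^{1/4}$ contributes $O(n^{-\infty})$, by Hoeffding's inequality and the decay of $\gamma$.
For $d>1$, take tensor products.
\end{proof}

Call $h$ \emph{admissible} if it is $\gamma$ times a polynomial, scalar or $\mathbb C^2$-valued, whose degree and coefficients are bounded independently of $n$ and $t$.
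In the vector case, $R$ acts componentwise and $\mathbb C^2$ is the ancilla.
Parts (a) and (b) hold uniformly for such $h$, since they range over a bounded subset of a finite-dimensional space.

Write $\xi:=\sqrt n(s-t)$.
Let $E$ be a scalar or $2\times2$ matrix function on $K'$.
Let $\Pi$ be a polynomial with values of the same kind, and with bounded degree and coefficients.
If $\norm{E(s)-\Pi(\xi)}\le\varepsilon(1+\abs\xi^2)^3$ on $K'$, then for admissible $h$ and fixed $c$,
\begin{equation}\label{eq:transfer}
    E(\Sbf(c))Rh=R\bigl(\Pi(q_c)h\bigr)+O(\varepsilon+n^{-2}).
\end{equation}
Indeed, by the spectral theorem, replacing $E$ with $\Pi$ costs at most $\varepsilon\norm{(1+n\abs{\Sbf(c)-t}^2)^3Rh}$.
Both this vector and $\Pi(\sqrt n(\Sbf(c)-t))Rh$ are evaluated by iterating (b).
The errors remain $O(n^{-\infty})$, because $\sqrt n(\Sbf_p(c)-t_p)$ has norm $O(\sqrt n)$.
By (a), the cost is $O(\varepsilon)$.

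\subsection{Expansion of the four factors}

\begin{lemma}\label{l:exp}
Let $\phi\colon K'\to\R$ and $t\in K$. Let $\ell(\xi)=\alpha\cdot\xi+\frac12\xi\cdot Q\xi$, where $\alpha\in\R^d$, the matrix $Q$ is real symmetric, and $\mu:=\abs\alpha+\norm Q\le1$. Suppose that
\[
    \abs{\phi(s)-\phi(t)-\ell(\xi)}\le\rho\,(1+\abs\xi)^3\qquad(s\in K').
\]
Put $\Wbf:=(\Ibf\otimes e^{i\phi(t)\Ybf})\,\Ubf[\phi]$. Then, with constants depending only on $d$,
\begin{align}
    (\Wbf-\Ibf)(\Psi\otimes\ket1)&=O(\rho+\mu+n^{-2}),\label{eq:one}\\
    (\Wbf-\Ibf)(\Psi\otimes\ket0)&=\tfrac14R\bigl[(\abs\alpha^2-(\alpha\cdot y)^2)\gamma\bigr]\otimes\ket0
    +O\Bigl(\rho+\mu\norm Q+\mu^3+\frac\mu n+\frac1{n^2}\Bigr).\label{eq:zero}
\end{align}
\end{lemma}

\begin{proof}
Since $w_1+w_2=1$ and $w_3+w_4=0$, we have
\[
    \Wbf=\prod_{j=1}^4E_j(\Sbf(c_j)),\qquad E_j(s):=\exp\bigl(-iw_j(\phi(s)-\phi(t))\Pbf_j\bigr).
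\]
The function $E_j(s)$ differs from $1-iw_j\ell(\xi)\Pbf_j-\frac12w_j^2\ell(\xi)^2$ by $O(\rho+\mu^3)(1+\abs\xi^2)^3$.
Apply \eqref{eq:transfer} to the four factors in turn; being unitary, they do not enlarge earlier errors.
Terms of degree at least three in $\ell$ are $O(\mu^3)$.
With $G_j:=-iw_j\ell(q_{c_j})\otimes\Pbf_j$, we obtain, for admissible $h$,
\begin{equation}\label{eq:second}
    (\Wbf-\Ibf)Rh=R\Bigl[\Bigl(\sum_jG_j+\frac12\sum_jG_j^2+\sum_{j<k}G_jG_k\Bigr)h\Bigr]+O(\rho+\mu^3+n^{-2}).
\end{equation}
In particular, $(\Wbf-\Ibf)Rh=O(\rho+\mu+n^{-2})$.
By Lemma~\ref{l:gauss}(c), this proves \eqref{eq:one}.
It also shows that in \eqref{eq:zero} we may replace $\Psi$ by $R\gamma$.
So let $h=\gamma\otimes\ket0$.

\emph{The first-order term vanishes.}
It equals $\sum_jv_j\ell(q_{c_j})\gamma\otimes\ket1$, where $(v_j):=(w_1,w_2,-iw_3,-iw_4)$.
Direct substitution gives
\[
    \sum_jv_j=1,\qquad\sum_jv_jc_j=i,\qquad\sum_jv_jc_j^2=-1.
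\]
Hence $\sum_jv_jP(c_j)=P(i)$ for every polynomial $P$ of degree at most two.
On the other hand, $q_c\gamma=\frac{i-c}2\,y\gamma$, and so
\[
    \ell(q_c)\gamma=\Bigl(\frac{i-c}2\,\alpha\cdot y+\frac{(i-c)^2}8\,y\cdot Qy-\frac{i(i-c)}4\operatorname{tr}Q\Bigr)\gamma.
\]
This is a polynomial in $c$ of degree at most two that vanishes at $c=i$.

\emph{The second-order term.}
Here we may replace $\ell(\xi)$ by $\alpha\cdot\xi$, at the cost $O(\mu\norm Q)$. Then
\[
    G_1+G_2=-iA\otimes\Ybf,\qquad G_3+G_4=-iB\otimes\Xbf,\qquad A:=-i\alpha\cdot\nabla,\quad B:=\tfrac12\alpha\cdot y.
\]
The second-order operator in \eqref{eq:second} is
\[
    \tfrac12(G_1+G_2)^2+\tfrac12(G_3+G_4)^2+(G_1+G_2)(G_3+G_4)+\tfrac12[G_1,G_2]+\tfrac12[G_3,G_4].
\]
The two commutators cancel, because
\[
    [\alpha\cdot q_c,\alpha\cdot q_{c'}]=\tfrac i2(c'-c)\abs\alpha^2,\qquad w_1w_2=w_3w_4,\qquad c_2-c_1=c_3-c_4.
\]
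Since $\Ybf\Xbf\ket0=-i\ket0$, the other terms give $(-\frac12A^2-\frac12B^2+iAB)\gamma\otimes\ket0$.
Finally, $A\gamma=iB\gamma$ and $[A,B]=-\frac i2\abs\alpha^2$, so
\[
    \bigl(-\tfrac12A^2-\tfrac12B^2+iAB\bigr)\gamma=\tfrac12(iAB-B^2)\gamma=\bigl(\tfrac14\abs\alpha^2-B^2\bigr)\gamma.\qedhere
\]
\end{proof}

\subsection{End of the proof}

Take $\phi=\theta$ and write $\Wbf(\Psi\otimes\ket0)=\Phi_0\otimes\ket0+\Phi_1\otimes\ket1$. Then
\[
    d_n(x)=\norm{(\Wbf-\Ibf)(\Psi\otimes\ket0)}^2,\qquad\abs{p_n(x)-f(x)}\le\norm{\Phi_1}.
\]
The inequality is trivial if $\Phi_0=0$.
Otherwise, it holds because the output is at trace distance $\norm{\Phi_1}$ from the pure state $\norm{\Phi_0}^{-1}\Phi_0\otimes\ket{f(x)}$.
Only the remainder in \eqref{eq:zero} contributes to $\Phi_1$.

If $\theta$ is continuous, take $\ell=0$, and let $\rho$ be the modulus of continuity of the extended $\theta$ at $n^{-1/2}$. Then \eqref{eq:zero} gives $d_n\to0$.

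If $\theta\in\Hol^\beta$ with $\beta=r+\sigma\le3$, let $\ell$ be the Taylor polynomial of degree $r$ of $\xi\mapsto\theta(t+\xi/\sqrt n)-\theta(t)$.
Then $\rho=O(n^{-\beta/2})$, $\mu=O(n^{-1/2})$ and $\norm Q=O(n^{-1})$.
The main term of \eqref{eq:zero} is $O(n^{-1})$, and the remainder is $O(n^{-\beta/2})$. This proves (i).

If $\theta\in C^2$, take the Taylor polynomial of degree two, so that $\alpha=a/\sqrt n$ with $a:=\nabla\theta(t)$.
Now $n\rho$ can be taken to be the modulus of continuity of the Hessian at $n^{-1/2}$.
So the remainder is $o(n^{-1})$.
As $\gamma^2$ is the standard normal density, Lemma~\ref{l:gauss}(a) gives
\[
    n^2d_n(x)\to\frac1{16}\int_{\R^d}\bigl(\abs a^2-(a\cdot y)^2\bigr)^2\gamma(y)^2\,dy=\frac{\abs a^4}8
\]
uniformly. This proves (ii).\qed

\section{Proofs of Theorems~\ref{t:lower}--\ref{t:bern}}\label{s:other}

\subsection{Proof of Theorem~\ref{t:lower}}

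As in state-dependent cloning \cite{CB}, we compare inner products before and after the operation.
To obtain the sharp constant, we do so along a chain of points.

(i) We may assume that $a:=\nabla\theta(t^*)\ne0$. Fix $\eta>0$ and an integer $N\ge2$, and put
\[
    t^j:=t^*+\frac{j\eta}{\sqrt n}\,\frac a{\abs a},\qquad j=0,\ldots,N.
\]
These points lie in $V$ for large $n$.
Let $u_j$ be the image of $\Psi(t^j)$ under a Stinespring isometry of $\mathcal E_n$.
There is a unit vector $z_j$ of the environment such that $v_j:=\Phi(t^j)\otimes z_j$ satisfies $\langle v_j,u_j\rangle=\sqrt{1-\delta_n(t^j)}$.
Put $e_j:=v_j-u_j$ and $\varepsilon:=\max_j\norm{e_j}\le\sqrt2$.
Then
\begin{equation}\label{eq:eps}
    \max_j\delta_n(t^j)=\varepsilon^2-\varepsilon^4/4.
\end{equation}

The overlaps
\[
    \sigma_k:=\langle u_j,u_{j+k}\rangle=\prod_{p=1}^d\cos^n\frac{k\eta a_p}{\abs a\sqrt n}
\]
do not depend on $j$, and $\sigma_k\to e^{-k^2\eta^2/2}$.
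Since $\re\langle z_j,z_{j+1}\rangle\le1$, for large $n$ we have
\[
    \re\langle v_j,v_{j+1}\rangle\le\sigma_1\cos\bigl(\theta(t^{j+1})-\theta(t^j)\bigr)=\sigma_1\Bigl(1-\frac{\eta^2\abs a^2}{2n}\Bigr)+o(n^{-1}).
\]
Therefore,
\[
    Z:=\sum_{j=0}^{N-1}\bigl(\langle u_j,u_{j+1}\rangle-\re\langle v_j,v_{j+1}\rangle\bigr)\ge\frac{N\sigma_1\eta^2\abs a^2}{2n}+o(n^{-1}).
\]
On the other hand, substituting $v_j=u_j+e_j$ gives
\[
    Z=-\re\Bigl(\langle e_0,u_1\rangle+\langle e_N,u_{N-1}\rangle+\sum_{j=1}^{N-1}\langle e_j,u_{j-1}+u_{j+1}\rangle+\sum_{j=0}^{N-1}\langle e_j,e_{j+1}\rangle\Bigr).
\]
We have $\re\langle e_j,u_j\rangle=-\frac12\norm{e_j}^2$ and $\norm{u_{j-1}+u_{j+1}-2\sigma_1u_j}^2=2+2\sigma_2-4\sigma_1^2$. Hence
\[
    Z\le2\varepsilon+N\varepsilon\sqrt{2+2\sigma_2-4\sigma_1^2}+2N\varepsilon^2.
\]
The square root tends to $\sqrt2(1-e^{-\eta^2})$.
Comparing the two bounds along any subsequence on which $n\varepsilon$ is bounded, we obtain
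\[
    \liminf_{n\to\infty}n\varepsilon\ge\frac{\eta^2e^{-\eta^2/2}\abs a^2}{2\sqrt2(1-e^{-\eta^2})+4/N}.
\]
By \eqref{eq:eps}, $\liminf n^2\sup_V\delta_n$ is at least the square of the right-hand side.
Letting $N\to\infty$ and then $\eta\to0$ gives $\abs a^4/8$.

(ii) Write $\Ubf_n=\sum_\pm\Ubf_\pm\otimes\ket\pm\!\bra\pm$ and $e_\pm(t):=\Ubf_\pm\Psi(t)-e^{\pm i\theta(t)}\Psi(t)$.
Then $d_n=\frac12(\norm{e_+}^2+\norm{e_-}^2)$.
Let $\abs{t-t'}\le n^{-1/2}$ and $\Delta:=\abs{\theta(t)-\theta(t')}\le\pi/2$.
We have $\langle\Psi(t),\Psi(t')\rangle\ge1-\frac n2\abs{t-t'}^2\ge\frac12$.
Since $\Ubf_\pm$ preserve inner products,
\[
    \frac\Delta\pi\le\abs{1-e^{i\Delta}}\,\langle\Psi(t),\Psi(t')\rangle\le\norm{e_\pm(t)}+\norm{e_\pm(t')}.
\]
Squaring and averaging over the sign gives $\Delta^2/\pi^2\le4\sup d_n$.
The last assertion follows from $\omega(1)\le(1+\sqrt n)\,\omega(n^{-1/2})$.\qed

\subsection{Proof of Theorem~\ref{t:minimax}}

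For $\beta\ge2$, part (i) follows from Theorem~\ref{t:main}(i) with smoothness $2$, and part (ii) follows from Theorem~\ref{t:lower}(i) with $\theta(t)=t_1/2$.
So let $\beta<2$.

(i) Put
\[
    b:=\min(\beta,1),\qquad\eta:=\min(\beta,2-\beta)/22,\qquad\tau:=n^{-\beta/2-\eta}.
\]
Fix a real even Schwartz kernel $k$ whose Fourier transform is supported in the unit ball and equals $1$ near the origin.
Let $\theta_\lambda$ be the convolution of the periodic extension of $\theta$ with $\lambda^dk(\lambda\,\cdot)$.
It is a trigonometric polynomial with frequencies $\nu\in2\Z^d$, $\abs\nu\le\lambda$.
Subtracting a Taylor polynomial of $\theta$ under the integral gives the standard bounds
\[
    \norm{\theta-\theta_\lambda}_\infty=O(\lambda^{-\beta}),\qquad
    \norm{\nabla^j\theta_\lambda}_\infty=O(\lambda^{\max(j-\beta,0)})\qquad(\lambda\ge1,\ j=1,2,3).
\]
With a constant $\kappa\in(0,1]$ to be chosen, put
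\[
    \lambda_0:=n^{1/2-\eta},\qquad\lambda_1:=\kappa\sqrt{n\log n},\qquad\phi:=\theta_{\lambda_0},\qquad\zeta:=\theta_{\lambda_1}-\theta_{\lambda_0}.
\]
Then $\norm\zeta_\infty=O(n^{-\beta/2+2\eta})$.
We will rotate the ancilla first by $\zeta(t)$ and then by $\phi(t)$.

\emph{Step 1: the rotation by $\phi(t)$.}
Apply Lemma~\ref{l:exp} with the Taylor polynomial of degree two.
Here $\mu=O(n^{-b/2})$ and $\rho=O(\lambda_0^{3-\beta}n^{-3/2})=O(\tau)$.
By the choice of $\eta$, each of $\mu^2$, $n^{-1}$ and $\mu\norm\zeta_\infty$ is $O(\tau)$.
Multiplying \eqref{eq:zero} by $\cos\zeta(t)$ and \eqref{eq:one} by $\sin\zeta(t)$, we obtain
\begin{equation}\label{eq:low}
    \Ubf[\phi]\bigl(\Psi\otimes\psi(\zeta(t))\bigr)=\Psi\otimes\psi(\theta_{\lambda_1}(t))+O(\tau).
\end{equation}

\emph{Step 2: extrapolation weights.}
Let $J:=\lceil\eta\log_2n\rceil$ and $\epsilon:=\frac14\,2^{-(d+1)/\eta}$.
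Define $v_0,\ldots,v_J\in\mathbb C$ by the polynomial identity
\[
    \sum_{j=0}^Jv_ju^j=\sum_{r=0}^J\binom{iJ}r(u-1)^r.
\]
Since $\abs{\binom{iJ}r}\le\binom{J+r-1}r\le2^{J+r}$, we have $\sum_j\abs{v_j}\le2\cdot8^J=O(n^{3\eta})$.
Let $z$ be real with $\abs z\le\epsilon J$, and let $u=e^{iz/J}$.
Then $\abs{u-1}\le\epsilon$, and the full binomial series sums to $u^{iJ}=e^{-z}$. So
\begin{equation}\label{eq:extrap}
    \Bigl|\sum_{j=0}^Jv_je^{ijz/J}-e^{-z}\Bigr|\le\sum_{r>J}2^{J+r}\epsilon^r\le(4\epsilon)^J\le n^{-d-1}.
\end{equation}

\emph{Step 3: an approximate eigenvector.}
Put $\Tbf:=\sum_jv_j\zeta(\Sbf(j/J))$. Its norm is at most
\[
    \sigma:=\norm\zeta_\infty\sum_j\abs{v_j}=O(n^{-\beta/2+5\eta}),
\]
and $\sigma^2=O(\tau)$. We claim that
\begin{equation}\label{eq:eigen}
    \Tbf\Psi=\zeta(t)\Psi+O(n^{-1}).
\end{equation}

Choose $C_0>1$ so that the part of $R\gamma$ with $\abs m>(C_0-1)\sqrt{n\log n}$ has norm $O(n^{-d-1})$.
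Let $\Gamma$ be the part of $R\gamma$ with $\abs m\le C_0\sqrt{n\log n}$.
For such $m$ and for a frequency $\nu$ of $\zeta$, we have $m-\nu\in\Lambda^d$ when $n$ is large.
The definition of $\Sbf$ then gives $e^{i\nu\cdot\Sbf(0)}D_m=D_{m-\nu}$, and hence
\[
    e^{i\nu\cdot\Sbf(c)}D_m=e^{icz}D_{m-\nu},\qquad z:=\frac{\abs{m-\nu}^2-\abs m^2}{4n}.
\]
Here $\abs z\le\frac14(2C_0+1)\kappa\log n$. We fix $\kappa$ so small that this is at most $\epsilon J$.
Since $e^{-z}\gamma(m/\sqrt n)=\gamma((m-\nu)/\sqrt n)$, estimate \eqref{eq:extrap} and the choice of $C_0$ give
\[
    \sum_jv_je^{i\nu\cdot\Sbf(j/J)}\Gamma=e^{i\nu\cdot t}R\gamma+O(n^{-d-1}),
\]
uniformly in $\nu$.
The function $\zeta$ has $O(n^d)$ frequencies and bounded Fourier coefficients.
Summing over them, we get $\Tbf\Gamma=\zeta(t)R\gamma+O(n^{-1})$.
Both $\Gamma$ and $R\gamma$ equal $\Psi+O(n^{-1})$, by Lemma~\ref{l:gauss}(c), and $\norm\Tbf=O(1)$. This proves \eqref{eq:eigen}.

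\emph{Step 4: the rotation by $\zeta(t)$.}
Consider the unitary
\[
    \Vbf:=\prod_{j=0}^J\exp\Bigl(\zeta(\Sbf(j/J))\otimes\bigl(v_j\ket1\!\bra0-\bar v_j\ket0\!\bra1\bigr)\Bigr).
\]
The norms of the exponents sum to at most $\sigma$. Expanding to the first order and using \eqref{eq:eigen}, we find
\[
    \Vbf(\Psi\otimes\ket0)=\Psi\otimes\ket0+\Tbf\Psi\otimes\ket1+O(\sigma^2)=\Psi\otimes\psi(\zeta(t))+O(\tau).
\]
By \eqref{eq:low}, the unitary $\Ubf[\phi]\Vbf$ has $\sqrt{d_n}=O(\tau+\lambda_1^{-\beta})=O((n\log n)^{-\beta/2})$.

This product has $J+5$ factors.
Use the inner observables $\Hbf(c_j)+4n$ for $\phi$ and $\Hbf(j/J)+4n+2$ for $\zeta$.
Their spectra lie in the intervals $[4n,4n+1]$ and $[4n+2,4n+3]$, which are disjoint for all $n$.
Define $g$ on each interval by a translate of \eqref{eq:outer}, and interpolate linearly between the intervals.
This gives one continuous outer function for all $n$.

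(ii) Put $r:=\lceil\beta\log_2n\rceil$, $\nu:=2\pi\sqrt{rn}$ and $h:=\pi/\nu$, and take
\[
    \theta(t):=\frac\pi4+\frac{\nu^{-\beta}}{10}\cos\nu t_1.
\]
Then $\norm\theta_{\Hol^\beta}\le1$, and $rh\le\pi/2$ for large $n$.
Fix $t_2,\ldots,t_d$.
At $t_1=jh$, $j=0,\ldots,r$, the target equals $\frac12+(-1)^ja$, where $a:=\frac12\sin(\nu^{-\beta}/5)$.
So its $r$-th difference with step $h$ has modulus $2^ra$.

For any channel, the probability of reading $1$ in the last qubit is $p=\langle\Psi,\mathbf E\Psi\rangle$ for some $0\le\mathbf E\le\Ibf$.
We have $\partial_{t_1}\Psi=i\Mbf_1\Psi$.
In the state $\Psi$, the observable $\Mbf_1$ is distributed as a sum of $n$ independent fair signs.
Therefore $\norm{\Mbf_1^j\Psi}^2\le(2j-1)!!\,n^j\le(rn)^j$ for $j\le r$, and Leibniz's rule gives $\abs{\partial_{t_1}^rp}\le(2\sqrt{rn})^r=h^{-r}$.
Thus the $r$-th difference of $p$ has modulus at most $1$.
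It follows that
\[
    \sup\abs{p-f}\ge a-2^{-r}\ge a-n^{-\beta}\ge c'(n\log n)^{-\beta/2}
\]
for large $n$, with $c'>0$.
Finally, $\abs{p-f}$ is at most the trace distance between the output and $\Phi$, which is at most $\sqrt{\delta_n}$.\qed

\subsection{Proof of Theorem~\ref{t:bern}}

Put $f_0:=\sqrt{1-f}$ and $f_1:=\sqrt f$. By Theorem~\ref{t:old},
\[
    \Ubf_n^B(\Psi\otimes\ket0)=\sum_{b=0,1}f_b(\Fbf)\Psi\otimes\ket b.
\]
The functions $\phi_b(t):=\log f_b(\cos^2t_1,\ldots,\cos^2t_d)$ are $C^2$ on $\R^d$.
Follow $\Ubf_n^B$ by
\[
    \sum_{b=0,1}\Wbf_b\otimes\ket b\!\bra b,\qquad\Wbf_b:=e^{-\frac i2\phi_b(\Sbf(-1))}\,e^{\frac i2\phi_b(\Sbf(1))}.
\]
This unitary commutes with $\Ibf\otimes\ket1\!\bra1$, so $p_n=B_nf$ still holds.

Fix $b$ and put $\alpha:=\nabla\phi_b(t)/\sqrt n$.
The one-qubit identity $(\ket0\!\bra0-\cos^2\tau)\psi(\tau)=-\sin\tau\cos\tau\,\psi'(\tau)$ gives
\[
    (\Fbf_p-x_p)\Psi=\frac i{2n}\,\frac{dx_p}{dt_p}\,\Mbf_p\Psi.
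\]
The fourth moment of the binomial distribution gives $\norm{\abs{\Fbf-x}^2\Psi}=O(n^{-1})$.
By Taylor's formula, Lemma~\ref{l:gauss}(c) and $\norm{\Mbf_p}=n$,
\[
    f_b(\Fbf)\Psi=f_b(x)\,R\bigl[(1+\tfrac i2\alpha\cdot y)\gamma\bigr]+O(n^{-1}).
\]
Subtracting $\phi_b(t)$ from $\phi_b$ does not change $\Wbf_b$.
Now use \eqref{eq:transfer} twice, with $\Pi(\xi)=1\pm\frac i2\alpha\cdot\xi$ and $\varepsilon=O(n^{-1})$.
Since $q_1-q_{-1}=-y$, for admissible $h$ we get
\[
    \Wbf_bRh=R\bigl[(1-\tfrac i2\alpha\cdot y)h\bigr]+O(n^{-1}).
\]
Hence $\Wbf_bf_b(\Fbf)\Psi=f_b(x)\Psi+O(n^{-1})$, that is, $d_n=O(n^{-2})$.

It remains to merge the outer functions.
Choose $C_1$ with $\norm{\Hbf'_q}\le C_1$ for all $q$ and $n$, and use the observables $\Hbf(\pm1)+C_1+1+2b$ for $\phi_b$.
Keep the function $g$ of Theorem~\ref{t:old} on $[-C_1,C_1]$, define it on the two new unit intervals by translates of \eqref{eq:outer}, and extend it continuously.\qed

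\section{Discussion of the estimates}\label{s:discuss}

Let $f\in C^2$ and $0<f<1$.
For $\Ubf_n^B$, the error $d_n(x)$ is the mean of $\norm{\ket{f(\hat x)}-\ket{f(x)}}^2$, where the $n\hat x_p$ are independent binomial variables with parameters $n$ and $x_p$ \cite{Dzhenzher}.
Taylor's formula gives
\[
    d_n(x)=\frac{\abs{\nabla\theta(t)}^2}{4n}+o(n^{-1}).
\]
So, to leading order, the optimal error is twice the square of the error in Theorem~\ref{t:old}.
Suppose that $G:=\max\abs{\nabla\theta}^2>0$.
To reach $\sup d_n\le\varepsilon$ as $\varepsilon\to0$, the unitary $\Ubf_n^B$ needs $n\sim G/(4\varepsilon)$ copies of each coordinate.
The unitary \eqref{eq:U} needs $n\sim G/\sqrt{8\varepsilon}$, and this is asymptotically the least possible number.
For $d=1$ and $f(x)=1-x$, we have $\theta(t)=t$.
Thus the optimal worst-case infidelity of $n\to n+1$ cloning on half of a great circle is $(1+o(1))/(8n^2)$.

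The gain in accuracy comes from the twisted observables and from the use of two ancilla axes; Theorem~\ref{t:lower}(ii) shows that the axis $\Ybf$ alone is not enough.
The independence of the number of factors from $d$ has a simpler source, namely the classical discontinuous inner function $\varphi$.
If continuous inner functions are preferred, one can apply \eqref{eq:ka} on $K'$ in place of \eqref{eq:outer}.
Each factor of \eqref{eq:U} then splits into $2d+1$ commuting factors, while the unitary and all the estimates stay the same.

Taken alone, the rate $n^{-\beta/2}$ for $p_n$ is classical \cite{Lorentz,HNP}; Theorem~\ref{t:main} obtains it together with the estimate for the whole state.
The logarithm in Theorem~\ref{t:minimax} also has a classical relative.
Vinayak et al.\ \cite{VKVK} bound the Bernstein coefficients of a Chebyshev polynomial of degree $k$ by $(n+1)e^{k^2/n}$, which lets them use degrees beyond $\sqrt n$.
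Steps 2--4 above exploit the same Gaussian growth inside a unitary operator.

Our smoothness assumptions concern $\theta$.
Where $f$ takes the value $0$ or $1$, the function $\theta$ may be less smooth than $f$, and the estimates for the smaller exponent then apply.

\section{Conclusions and further research}\label{s:conclusion}

We have determined how accurately a qubit encoding $f(x)$ can be appended to $n$ copies of the coordinate qubits.
For each target with $\theta\in C^2$, four Kolmogorov--Arnold factors attain the best coefficient of $n^{-2}$ among all channels.
On H\"older classes, products of the same kind attain the best order.

Three questions remain open.
First, we do not know whether three factors can give the sharp constant, or whether a bounded number of factors can give the rate $(n\log n)^{-\beta}$ for $\beta<2$.
Second, we count copies and factors, and have not optimised the number of elementary gates.
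Third, our input and target states have real amplitudes.
It is natural to ask which families of complex pure states admit the rate $n^{-2}$, and what replaces $\abs{\nabla\theta}^4/8$ for them.

\end{document}
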